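\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\dn}{\searrow}
\newcommand{\up}{\nearrow}
\DeclareMathOperator{\Sat}{Sat}

\title{A Topological Dichotomy Theorem without Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schnider and Weber [SoCG'24] proved that a boolean constraint satisfaction problem (CSP) is on the hard side of Schaefer's dichotomy exactly if \emph{projections} of its solution sets realize all finite simplicial complexes. Meyer extended this to finite domains, up to homotopy equivalence. We determine what happens without projections. For every CSP with constants over a finite domain, either all solution spaces are aspherical, or every finite simplicial complex is homotopy equivalent to the entire solution space of an instance. A decidable condition separates the two cases. Over the boolean domain the condition is explicit, with and without constants, and every homotopy-universal CSP is even homeomorphism-universal. In particular, every compact semi-algebraic set is homeomorphic to the solution space of a 3-SAT formula.
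\end{abstract}

\section{Introduction}

A universality theorem says that the solution spaces of a problem take every possible shape. The model for such results is Mn\"ev's theorem on realization spaces of order types~\cite{Mnev}. Schnider and Weber~\cite{SW} brought this question to boolean constraint satisfaction problems (CSPs). The satisfying assignments of a formula are vertices of a hypercube, and the faces consisting only of satisfying assignments form a cubical complex. They call a CSP \emph{projection-universal} if every compact semi-algebraic set arises in this way, up to homeomorphism, when one may first forget some coordinates of the satisfying assignments. Their main result matches this property with Schaefer's dichotomy~\cite{Schaefer}.

\begin{theorem}[Schnider and Weber~\cite{SW}]\label{thm:SW}
A boolean CSP, with or without constants, is projection-universal exactly if it lies on the \NP-complete side of Schaefer's dichotomy.
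\end{theorem}

Meyer~\cite{Meyer} proved a version for all finite domains, with constants and up to homotopy equivalence. Either all projected solution spaces have contractible components, or all finite homotopy types occur among them. For the first alternative see also Meyer and Opr\v{s}al~\cite{MO}.

Both theorems depend on projections, and a projection can create all of the topology. For example, \textsc{1-in-3-SAT} is projection-universal although its solution spaces are disjoint unions of cubes~\cite{SW}. For the solution spaces themselves, Schnider and Weber obtain a dichotomy only for the SAT variants given by bounds on the numbers of positive, negative and all literals in a clause, and only up to homotopy equivalence.

In this paper we remove the projections for all CSPs with constants over all finite domains. The resulting boundary is different from the one in Theorem~\ref{thm:SW}: a single instance with a non-trivial higher homotopy group is necessary and sufficient for universality.

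\subsection{Preliminaries and Results}

Let $S$ be a finite set of relations on a finite set $D$. An instance of $SAT(S)$ is a conjunction $\Phi$ of relations of $S$ applied to variables $x_1,\dots,x_d$, which may be repeated. In $SAT_C(S)$, the arguments may also be elements of $D$. We write $\Sat(\Phi)\subseteq D^d$ for the set of solutions, and $\Delta^A$ for the simplex with vertex set $A$.

\begin{definition}[Solution space]
The \emph{solution space} $X(\Phi)$ is the union of all faces $\Delta^{A_1}\times\dots\times\Delta^{A_d}$ of $(\Delta^D)^d$ with $A_1\times\dots\times A_d\subseteq\Sat(\Phi)$.
\end{definition}

For $D=\{0,1\}$ this is the cubical complex of~\cite{SW}. For graph colouring it is the Hom complex~\cite{BK}.

\begin{definition}[Universality]
A CSP is \emph{homotopy-universal} (\emph{homeomorphism-universal}) if every finite simplicial complex, possibly empty, is homotopy equivalent (homeomorphic) to $X(\Phi)$ for some instance $\Phi$.
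\end{definition}

Compact semi-algebraic sets can be triangulated~\cite{Hironaka}, so these are the notions of~\cite{SW}. A space is \emph{aspherical} if $\pi_j=0$ for all $j\geq2$ and all base points.

Our criterion is stated in terms of posets. Elements of a poset \emph{meet} if they have a common lower bound. A finite poset is a \emph{partial lattice} if any two elements $a,b$ that meet have a greatest lower bound $a\wedge b$. Then any two elements with a common upper bound have a least one, $a\vee b$.

\begin{definition}[Orientation]
An \emph{orientation} of a partial lattice is a pair of reflexive and transitive relations, $\dn$ contained in $\geq$ and $\up$ contained in $\leq$, that satisfies the following axioms and their duals. Duals are formed by reversing the order and exchanging $\dn$ with $\up$.
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=3.5em,nosep]
\item If $u\dn v$ and $a\leq u$ meets $v$, then $a\dn a\wedge v$.
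\item If $u\dn v$ and $a\leq u$, then $a\up c$ for some $c\leq u$ that meets $v$.
\item If $u\dn v$ and $u\dn v'$, then $v$ meets $v'$.
\item If $u\dn v$ and $v\up u$, then $u=v$.
\end{enumerate}
An element $v\leq u$ is \emph{closed in $u$} if $v\up c\leq u$ implies $c=v$. A \emph{bad triple in $u$} consists of three elements closed in $u$ that meet pairwise but have no common lower bound. The orientation is \emph{Helly} if neither it nor its dual has a bad triple.
\end{definition}

Let $S^+$ consist of the unary relation $D$ and all relations of positive rank obtained from $S$ by substituting constants and identifying variables. Let $L$ be the set of non-empty intersections of unary relations of $S^+$, ordered by inclusion. For $R\in S^+$ of rank $r$, the poset
\[Q_R=\{(A_1,\dots,A_r)\in L^r \mid A_1\times\dots\times A_r\subseteq R\}\]
is a down-set of $L^r$. It is a partial lattice in which meets and joins are computed coordinatewise. Note that $Q_D=L$.

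\begin{definition}
An \emph{orientation of $S$} is a pair of relations $\dn,\up$ on $L$ that, applied coordinatewise, gives an orientation of every $Q_R$. It is \emph{Helly} if it is Helly on every $Q_R$.
\end{definition}

Every $S$ has the \emph{trivial} orientation, in which both relations are equality. Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite set $S$ of relations on a finite domain, the following are equivalent.
\begin{enumerate}[nosep]
\item $SAT_C(S)$ is homotopy-universal.
\item Some instance of $SAT_C(S)$ has a solution space that is not aspherical.
\item $S$ has no Helly orientation.
\end{enumerate}
In particular, it is decidable whether $SAT_C(S)$ is homotopy-universal.
\end{theorem}

Over the boolean domain we get an explicit list, a stronger conclusion, and the case without constants.

\begin{theorem}\label{thm:boolean}
For a finite set $S$ of non-empty relations on $\{0,1\}$, the following are equivalent.
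\begin{enumerate}[nosep]
\item $SAT_C(S)$ is homeomorphism-universal.
\item $SAT_C(S)$ is homotopy-universal.
\item $S^+$ contains $x\vee y$, $\neg x\vee\neg y$, and a disjunction of three literals on distinct variables.
\end{enumerate}
For $SAT(S)$ the two kinds of universality also coincide. They hold exactly if condition~3 holds and, for each of the properties ``$0$-valid'', ``$1$-valid'' and ``closed under negating all coordinates'', some relation of $S$ lacks it.
\end{theorem}

Over larger domains, dropping the constants costs at most additional components.

\begin{corollary}\label{cor:noconstants}
For every finite set $S$ of relations on a finite domain, either all solution spaces of $SAT(S)$ are aspherical, or every finite simplicial complex is homotopy equivalent to a union of components of one of them. It is decidable which case holds.
\end{corollary}

\subsection{Discussion}

\paragraph{Examples}
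Not-all-equal 3-SAT is projection-universal, and tori of all dimensions occur among its solution spaces. Still, all its solution spaces are aspherical. Not-all-equal 4-SAT with constants is homeomorphism-universal. The $4$-colourings of a single edge form a $2$-sphere~\cite{BK}. Hence every finite homotopy type is that of the space of extensions of a partial $4$-colouring of a graph.

\paragraph{Homotopy and homeomorphism}
In~\cite{SW}, homeomorphism-universality is shown for SAT with clauses of unbounded length. For this reason, a possible link between strong universality and $\exists\mathbb R$-hardness is suggested there only for CSPs with finitely many constraint types. By Theorem~\ref{thm:boolean}, this restriction does not exclude homeomorphism-universal problems in \NP. In Theorem~\ref{thm:main}, on the other hand, homotopy equivalence cannot be improved to homeomorphism. If each truth value of 3-SAT is replaced by two indistinguishable copies, the homotopy types stay the same, but every non-empty solution space contains an edge.

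\paragraph{Related work}
Excluding $x\vee y$ or $\neg x\vee\neg y$ from $S^+$ gives the OR-free and NAND-free classes of Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}, in the corrected form of Schwerdtfeger~\cite{Schwerdtfeger}. These works study the $1$-skeleton of $X(\Phi)$. Excluding clauses with three literals amounts to Gromov's link condition. Dochtermann~\cite{DochUniv} proved universality of Hom complexes when the target graph varies, whereas here $S$ is fixed. For square-free target graphs, Fujii, Kimura and Nozaki~\cite{FKN} and Matsushita~\cite{Matsushita} determined the components of all Hom complexes, and these are aspherical.

\paragraph{Future Work}
For non-boolean CSPs without constants, we do not determine when the additional components in Corollary~\ref{cor:noconstants} can be avoided. We also leave open which fundamental groups occur for a given $S$ on the aspherical side.

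\subsection{Proof Techniques and Paper Overview}

An orientation chooses preferred directions in which to shrink and enlarge the cells of a solution space, such that preferred changes never conflict. The notion is inspired by absorption~\cite{BartoKozik} and by the implication graph of a 2-SAT formula~\cite{APT}.

In Section~\ref{sec:universality} we first show that the usual splitting of clauses, which~\cite{SW} uses to get homotopy equivalences, gives homeomorphisms when applied to a suitable formula. For general $S$ we take a maximal orientation. A bad triple acts as a clause with three literals, and maximality provides wires that act as negations. A gadget with two parallel wires excludes spurious solutions, so that we control the entire solution space.

In Section~\ref{sec:absence} we assume a Helly orientation. We show that the elements admitting no preferred change form an aspherical poset, which carries all homotopy classes of the components it touches. This poset may be empty, but it is never empty in a discrete loop space, and that suffices.

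We identify a finite poset with its order complex and use three standard facts; see~\cite{Bjorner} and~\cite[Section~4.G]{Hatcher}.
\begin{enumerate}[label=(P\arabic*),leftmargin=3.5em]
\item Pointwise comparable order-preserving maps are homotopic. In particular, an order-preserving retraction comparable to the identity is a homotopy equivalence.
\item (Quillen) An order-preserving map is a homotopy equivalence if the preimage of every principal down-set is contractible.
\item A simplicial map is a homotopy equivalence if its target has a finite cover by subcomplexes, closed under non-empty intersections, whose members and their preimages are contractible.
\end{enumerate}

\section{Topological Universality}\label{sec:universality}

\subsection{The Boolean Case}

Give the literal $\neg x$ the value $1-x$ for $x\in[0,1]$. Let $\Psi$ be a CNF formula in which no clause repeats a variable. A point of the cube lies in $X(\Psi)$ exactly if every clause has a literal of value $1$.

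\begin{lemma}\label{lem:split}
Suppose that $\Psi$ has a clause $(a_1\vee\dots\vee a_k\vee C)$, and that the literals $a_1,\dots,a_k$ occur in no other clause. Their negations may occur. Let $z$ be a literal of a new variable. Replacing the clause by $(a_1\vee\dots\vee a_k\vee\neg z)\wedge(z\vee C)$ preserves the solution space up to homeomorphism.
\end{lemma}
\begin{proof}
The map $(a,z)\mapsto b=\frac{1+z}{2}a$ is a homeomorphism from
\[\{(a,z)\in[0,1]^k\times[0,1]\mid \max_i a_i=1\text{ or }z=0\}\]
to $[0,1]^k$. Indeed, the part with $z=0$ maps bijectively to $\{\max_i b_i\leq\frac12\}$, and the rest maps bijectively to $\{\max_i b_i>\frac12\}$. We have $z=1$ exactly if $\max_i b_i=1$, so $(z\vee C)$ turns into the original clause. We have $a_i=0$ exactly if $b_i=0$, so the other clauses are unaffected.
\end{proof}

\begin{lemma}\label{lem:3sat}
Fix $p\in\{0,1,2,3\}$. Every finite simplicial complex $K$ is homeomorphic to $X(\Psi)$ for a formula $\Psi$ whose clauses have the form $x$, $x\vee y$ or $\neg x\vee\neg y$, or consist of three literals of which exactly $p$ are positive. No clause repeats a variable.
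\end{lemma}
\begin{proof}
If $K$ is empty, take $x\wedge y\wedge(\neg x\vee\neg y)$. Otherwise, after a barycentric subdivision, $K$ is the clique complex of a graph on $\{1,\dots,n\}$. Consider
\[(x_1\vee\dots\vee x_n)\wedge\bigwedge_{\{i,j\}\notin K}(\neg x_i\vee\neg x_j).\]
Its solution space consists of the points $x$ with $\max_i x_i=1$ whose support is a face of $K$. Radial projection maps it homeomorphically onto $K$.

Apply Lemma~\ref{lem:split} with $k=2$ until no clause has more than three literals. Throughout, each literal of a clause with at least three literals occurs only once in the formula. To change the sign of such a literal $a$, apply the lemma with $k=1$, choosing $z$ with the sign opposite to that of $a$. The additional clause $a\vee\neg z$ has two literals of the same sign.
\end{proof}

This proves $3\Rightarrow1$ in Theorem~\ref{thm:boolean}.

\subsection{Constraints on Sets}

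We return to an arbitrary domain. Our gadgets will use variables that range over intervals of $L$. A \emph{segment} of $Q_R$ is an interval whose ends differ in at most one coordinate. Through that coordinate we identify it with an interval of $L$. A \emph{system} consists of such variables and of constraints of three kinds:
\begin{itemize}[nosep]
\item an \emph{inequality} $t\leq t'$;
\item a \emph{meet constraint}, saying that $t_1\wedge\dots\wedge t_m$ exists in $Q_R$;
\item a \emph{join constraint}, saying that $t_1\vee\dots\vee t_m$ exists in $Q_R$.
\end{itemize}
In the last two, the $t_i$ are fixed elements of $Q_R$ or distinct variables whose ranges are identified with given segments of $Q_R$. The solutions of a system form a poset under the coordinatewise order. A system is \emph{separated} if no cycle of its variable-constraint incidence graph contains exactly one join constraint.

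For non-empty $A\subseteq D$, let $\overline A$ be the least element of $L$ containing $A$. If $A_1\times\dots\times A_r\subseteq R$ with $R\in S^+$, then also $\overline{A_1}\times\dots\times\overline{A_r}\subseteq R$, as one sees by enlarging one factor at a time. By (P1), applied to the face poset, $X(\Phi)$ is therefore homotopy equivalent to
\[P(\Phi)=\{(A_1,\dots,A_d)\in L^d\mid A_1\times\dots\times A_d\subseteq\Sat(\Phi)\}.\]

\begin{lemma}\label{lem:translate}
The solution poset of a separated system is homotopy equivalent to $X(\Phi)$ for some instance $\Phi$ of $SAT_C(S)$.
\end{lemma}
\begin{proof}
A meet constraint says that, in each coordinate, certain variables and certain fixed sets intersect. Replace each such condition by a new variable with values in $L$ that has to lie below all of them. This preserves the homotopy type by (P1), since the new variables can be raised to their largest possible values. We are left with inequalities, fixed lower and upper bounds, and join constraints.

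The formula $\Phi$ has a variable $z_s$ for each variable $s$ of the system. For a variable $t$, consider all $s$ from which a possibly empty chain of inequalities leads up to $t$. Let $\hat t$ consist of the corresponding $z_s$ and of all constants in the lower bounds of these $s$. We require each member of $\hat t$ to lie in the upper bounds of $t$, which is a conjunction of unary relations of $S^+$.

A join constraint says that $B_1\times\dots\times B_r\subseteq R$, where each $B_i$ is a union of variables and fixed sets, and each variable occurs in only one $B_i$. We replace each variable $t$ by $\hat t$ and require $R$ for every tuple of the resulting product. Since the system is separated, no such tuple contains a variable $z_s$ twice.

Given a family $(A_s)$ in $L$, let $A'_t$ be the least element of $L$ containing the constants in $\hat t$ and all $A_s$ with $z_s\in\hat t$. By construction, $(A_s)$ lies in $P(\Phi)$ exactly if $(A'_t)$ solves the system. The map $(A_s)\mapsto(A'_t)$ is order-preserving, lies above the identity, and fixes every solution of the system. The lemma follows from (P1).
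\end{proof}

In each constraint, each variable has a \emph{slack end} of its range, towards which it can be changed without violating the constraint. This is the top in a meet constraint and the bottom in a join constraint. In $t\leq t'$ it is the bottom for $t$ and the top for $t'$. A constraint is \emph{loose} if it holds whenever at least one of its variables is at its slack end. A \emph{link} is a loose constraint with two arguments, both of them variables.

Fix an orientation of $S$. We say that $x$ \emph{moves} to $y$ if $x\dn y$ or $x\up y$. An element is a \emph{sink} of a poset if it moves to no other element of that poset.

\begin{lemma}\label{lem:lift}
Suppose that $(t,t')$ satisfies a link and $t$ moves to $s$ within its range. Then $t'$ moves to some $s'$ within its range such that $(s,s')$ satisfies the link.
\end{lemma}
\begin{proof}
For a move towards the slack end take $s'=t'$. Up to duality, two cases with $t\dn s$ remain. Let $[v,u]$ and $[v',u']$ be the ranges of $t$ and $t'$.

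If the link is $t'\leq t$, then $v'\leq v$ by looseness, and $s'=t'\wedge s$ works by (O1).

If the link is a meet constraint, then $v$ meets $u'$ by looseness. So $t\wedge u'\dn s\wedge u'$ by (O1). By (O2) we have $t\wedge t'\up c$ for some $c\leq t\wedge u'$ that meets $s$. By the dual of (O1), $s'=t'\vee c$ works.
\end{proof}

\subsection{Clauses and Wires}

Everything in this subsection also holds, with the same proofs, when all orders are reversed. The dual of (O1) gives the following observation:
\begin{equation}\label{eq:closed}
\text{if $v$ is closed in $u$, $x\leq v$ and $x\up c\leq u$, then $c\leq v$.}
\end{equation}

\begin{lemma}\label{lem:triple}
If some $Q_R$ has a bad triple, then it has a bad triple $v_1,v_2,v_3$ in an element $u$ such that each $J_i=[v_i,u]$ is a segment and the following holds. Write $0$ and $1$ for the bottom and top of each $J_i$, and let $N$ be the meet constraint on $J_1\times J_2\times J_3$.
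\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $N$ is loose, and $N(t_1,0,0)$ implies $t_1=1$.
\item The element $1$ is a sink of $J_i$, and $t\in J_i$ satisfies $t\up1$ exactly if $t\neq0$.
\item If $N(t_1,t_2,0)$, $N(t_1,0,t_3)$, $t_2\dn0$ and $t_3\dn0$, then $t_1=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u$ minimal such that there is a bad triple in $u$, and then choose the triple maximal. Note that $v_i\neq u$.

(a) Looseness says that the $v_i$ meet pairwise. If $t_1\in J_1$ meets $v_2\wedge v_3$, then by~\eqref{eq:closed} the elements $v_1$, $t_1\wedge v_2$, $t_1\wedge v_3$ form a bad triple in $t_1$. Hence $t_1=u$.

(b) By symmetry let $i=1$. Suppose $u\dn w\geq v_1$. By~\eqref{eq:closed}, $v_2\wedge v_3$ is closed in $u$, so it meets $w$ by (O2). Thus $w=u$ by (a). Next let $v_1<t\leq u$, and take a maximal $w\leq u$ with $t\up w$. Then $w$ is closed in $u$. By maximality of the triple, $w$ meets $v_2\wedge v_3$, so $w=u$. Finally, $v_1\up u$ fails because $v_1$ is closed in $u$.

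Suppose that $v_i$ and $u$ differ in two or more coordinates. Raising one of them to its value in $u$ gives an element $t$ with $t\up u$ and $t\neq u$. So another coordinate of $v_i$ moves up to its value in $u$, although $v_i$ is closed in $u$. Hence $J_i$ is a segment.

(c) The element $y=t_1\wedge t_2\wedge t_3$ exists and meets both $v_2$ and $v_3$. By (O1), $y\dn y\wedge v_2$ and $y\dn y\wedge v_3$. By (O3), $y\wedge v_2\wedge v_3$ exists, and (a) applies.
\end{proof}

A \emph{wire} $A(t,t')$ on an interval $J=[0,1]$ is a path of links between two variables $t,t'$ with range $J$, such that the slack ends of $t$ and $t'$ are $0$, and every inner variable has opposite slack ends in its two links.

\begin{lemma}\label{lem:wire}
Suppose that the orientation of $S$ is maximal under inclusion, and let $J$ be an interval as in Lemma~\ref{lem:triple}(b). Then there is a wire $A(t,t')$ on $J$ such that, in every solution, $t\neq0$ implies $t'\dn0$, and $t'\neq0$ implies $t\dn0$.
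\end{lemma}
\begin{proof}
An \emph{arrow} is an ordered pair of distinct comparable elements of $L$, its \emph{tail} and its \emph{head}. For arrows $\alpha,\beta$, consider links between two variables that range over the intervals spanned by $\alpha$ and $\beta$.
\begin{itemize}[nosep]
\item We say that $\alpha$ \emph{forces} $\beta$ if there is such a link whose slack ends are the tail of $\alpha$ and the head of $\beta$, and which allows the head of $\alpha$ only together with the head of $\beta$.
\item We say that $\alpha$ and $\beta$ \emph{clash} if there is such a link whose slack ends are the two tails, and which does not allow the two heads together.
\end{itemize}
Let $F$ be the least set of arrows that contains $(0,1)$ and is closed under forcing. By induction and Lemma~\ref{lem:lift}, the head of every arrow of $F$ is a sink of its interval. Indeed, if $\alpha$ forces $\beta$, then a move of the head of $\beta$ is answered by a move of the head of $\alpha$, and if the latter is trivial then so is the former. Moreover, no $\alpha\in F$ clashes with an arrow $\beta$ that is a move. The head of $\alpha$ is allowed together with the tail of $\beta$, and hence, by Lemma~\ref{lem:lift}, together with its head.

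We claim that two arrows of $F$, possibly equal, clash. Suppose not. Add the arrows of $F$ to $\dn$ or $\up$, according to their direction, and let $\dn'$ and $\up'$ be the transitive closures. We show that they form an orientation of $S$. This contradicts maximality, as $0\up1$ fails.

A \emph{step} in $Q_R$ changes one coordinate along an old move or an arrow of $F$. The relations $\dn'$ and $\up'$ on $Q_R$ are generated by steps. We first check the axioms when their hypotheses are single steps. If these are all old moves there is nothing to prove.

For (O1), let the step from $u$ to $v$ be an arrow of $F$ in coordinate $i$. Then $a$ and $a\wedge v$ differ at most in coordinate $i$. If they differ, the inequality between the intervals $[a_i\wedge v_i,a_i]$ and $[v_i,u_i]$ shows that $(u_i,v_i)$ forces $(a_i,a_i\wedge v_i)$. So the conclusion of (O1) takes at most one step.

For (O2), choose $c\in[a,u]$ minimal such that $c$ meets $v$. For each coordinate $j$ with $a_j\neq c_j$, let $c'$ be $c$ with $c_j$ replaced by $a_j$. By minimality, the meet constraint on $[v,u]$ and $[c',c]$ shows that the given step forces $(a_j,c_j)$. Hence $a\up'c$.

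A violation of (O3) is a clash, witnessed by the meet constraint on $[v,u]$ and $[v',u]$. A violation of (O4) is a clash, witnessed by an inequality between two copies of $[v,u]$. Both are excluded. The dual axioms are checked in the same way.

Now allow several steps. Axiom (O1) follows by iteration, and the number of steps does not grow. For (O2) and (O3), let $u\dn'w\dn'v$, where the first part is a single step, and use induction on the total number of steps. For (O2), find $a\up'c\leq u$ with $c$ meeting $w$, and then $c\wedge w\up'c_1\leq w$ with $c_1$ meeting $v$. By the dual of (O1), $c\up'c\vee c_1$, as required. For (O3), $w$ meets $v'$ by induction, so $w\dn'w\wedge v'$ by (O1), and $v$ meets $w\wedge v'$ by induction. For (O4), suppose $u\dn'v\up'u$ with $u\neq v$, and let the first step up from $v$ lead to $w$. By (O1), $w\dn'v$. Let the first step of this descent lead to $w_1$. By the dual of (O1) there is a step from $w_1$ up to $w$, which we have excluded. This proves the claim.

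Take two chains of forcings from $(0,1)$ to the clashing arrows, and connect their ends by the link of the clash. This is a wire $A(t,t')$ with no solution in which $t=t'=1$. By Lemma~\ref{lem:lift}, a move at one end of a solution can be passed along the wire, giving a new solution. If $t=1$ and $t'\neq0$, then passing on $t'\up1$ gives $t=t'=1$, because $1$ is a sink. So $t=1$ implies $t'=0$. If only $t\neq0$, then passing on $t\up1$ must therefore move $t'$ to $0$. The other direction is symmetric.
\end{proof}

\subsection{Simulating 3-SAT}

\begin{lemma}\label{lem:universal}
If $S$ has no Helly orientation, then $SAT_C(S)$ is homotopy-universal.
\end{lemma}
\begin{proof}
Take a maximal orientation of $S$. It or its dual has a bad triple. In the second case we reverse all orders until the last paragraph of the proof. Take $J_1,J_2,J_3$ and $N$ from Lemma~\ref{lem:triple}, and wires $A_i$ on $J_i$ from Lemma~\ref{lem:wire}. Recall that $1\dn0$ fails in each $J_i$.

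Let $K$ be a finite simplicial complex, and let $\Psi$ be the formula of Lemma~\ref{lem:3sat} with $p=3$. Our system has a \emph{main variable} with range $J_1$ for each variable of $\Psi$. For each clause $\neg x\vee\neg y$ we add, with new variables $t_i,r_i\in J_i$, the gadget
\begin{multline*}
A_1(x,t_1),\quad N(t_1,t_2,0),\quad N(t_1,0,t_3),\quad A_2(t_2,r_2),\quad A_3(t_3,r_3),\\
N(r_1,r_2,0),\quad N(r_1,0,r_3),\quad A_1(r_1,y).
\end{multline*}
For each clause $x\vee y\vee z$ we add, again with new variables, the gadget
\[N(x,t_2,t_3),\quad A_2(t_2,r_2),\quad A_3(t_3,r_3),\quad N(y,r_2,0),\quad N(z,0,r_3).\]
For shorter positive clauses the missing arguments are $0$. Let $W$ be the solution poset. Let $\chi$ map a solution to the truth assignment in which a variable is true if its main variable is not $0$.

\emph{The map $\chi$ takes values in $\Sat(\Psi)$.} In the first gadget, suppose $x\neq0$. Then $t_1\dn0$, so $t_1\neq1$. By Lemma~\ref{lem:triple}(c), $t_j\dn0$ fails for some $j\in\{2,3\}$. Hence $r_j=0$, so $r_1=1$ by Lemma~\ref{lem:triple}(a), and thus $y=0$. In the second gadget, $x=y=z=0$ would give $r_2=r_3=1$, then $t_2=t_3=0$, and so the false statement $N(0,0,0)$.

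\emph{The map $\chi$ is a homotopy equivalence.} Order $\Sat(\Psi)$ coordinatewise, so that $\chi$ is order-preserving. Every clause is purely positive or purely negative, so any assignment between two solutions is a solution. Hence the intervals $[w,w']$ of $\Sat(\Psi)$ are the faces of $X(\Psi)$, and the order complex of $\Sat(\Psi)$ triangulates $X(\Psi)$. By (P3) it suffices to show that each $\chi^{-1}([w,w'])$ is contractible.

We fix the variables one after another. Call a constraint \emph{discharged} once one of its variables is fixed at its slack end. All constraints are loose, so discharged constraints can be ignored. If a variable has the same slack end in all its remaining constraints, we may fix it there, by (P1). In particular, once one end of a wire is fixed at $0$, its inner variables can be fixed in turn, which discharges all its links. We do this whenever possible.

The main variables that are false in $w'$ are fixed at $0$ from the start. Each clause $\neg x\vee\neg y$ contains one, say $x$. We fix $t_1=1$, then $t_2=t_3=0$, then $r_2=r_3=1$, then $r_1=0$. This discharges the gadget. The main variables that are true in $w'$ now occur only in copies of $N$. We fix them at $1$, which does not leave $\chi^{-1}([w,w'])$. Each positive clause contains one of them. If $x=1$, we fix $t_2=t_3=0$ and then $r_2=r_3=1$. If $y=1$, we fix $r_2=0$, $t_2=1$, $t_3=0$ and $r_3=1$ in this order, and $z=1$ is symmetric. Now all variables are fixed and all constraints are discharged, so exactly one point remains. Hence $W\simeq X(\Psi)\cong K$.

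\emph{The system is separated.} A cycle in the incidence graph is either the unique cycle inside a gadget of the first kind, or it crosses at least two gadgets from one main variable to another. In both cases it contains at least two copies of $N$ and at least two whole wires. If we reversed the orders, then $N$ is a join constraint. Otherwise every wire contains a join constraint: its links have more bottom slack ends than top slack ends in total, and only a join constraint has such a surplus. So every cycle contains at least two join constraints, and Lemma~\ref{lem:translate} completes the proof.
\end{proof}

\section{Absence of Topological Universality}\label{sec:absence}

We first transfer a Helly orientation of $S$ to all solution spaces. Then we show that every partial lattice with a Helly orientation is aspherical.

\begin{lemma}\label{lem:instance}
A Helly orientation of $S$, applied coordinatewise, is a Helly orientation of $P(\Phi)$ for every instance $\Phi$ of $SAT_C(S)$.
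\end{lemma}
\begin{proof}
Assume that $\Phi$ is satisfiable, and view its constraints as relations $R\in S^+$ on distinct variables. The poset $P(\Phi)$ is a down-set of $L^d$, so it is a partial lattice, and closedness and its dual can be tested coordinatewise. The axioms (O1)--(O4), the duals of (O1) and (O4), and the absence of bad triples are inherited from $L$. A join exists in $P(\Phi)$ exactly if it exists in $Q_R$ for every constraint. This gives the dual of (O3) and the absence of dual bad triples.

For the dual of (O2), let $a\up c$ and $u\geq a$. For each constraint, the axiom in $Q_R$ gives a way to move $u$ down on the variables of that constraint, staying above $a$, such that the coordinatewise join with $c$ satisfies the constraint. Let $v$ be the meet of all these elements. Then $v\geq a$, we have $u\dn v$ by (O1) and transitivity, and $v\vee c$ satisfies every constraint.
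\end{proof}

\subsection{Discrete Loop Spaces}

A \emph{fence} in a poset $P$ is a sequence whose consecutive entries are alternately related by $\leq$ and $\geq$. For $o\in P$ and even $n$, let $\Omega_n(P,o)$ be the poset of fences $o=x_0\leq x_1\geq\dots\geq x_n=o$, ordered coordinatewise and based at the constant fence. Evaluation gives maps $\pi_j(\Omega_n(P,o))\to\pi_{j+1}(P,o)$, which are natural in $P$. The next lemma is a standard form of simplicial approximation; compare the loop graphs of~\cite{DochLoops}.

\begin{lemma}\label{lem:loops}
For $j\geq1$, every element of $\pi_{j+1}(P,o)$ comes from $\pi_j(\Omega_n(P,o))$ for some $n$.
\end{lemma}
\begin{proof}
Let $\varphi\colon[0,1]^{j+1}\to P$ be continuous and equal to $o$ on the boundary. In a fine cubical grid we can label each vertex by an element of $P$ whose open star contains the images of all cubes at this vertex. Boundary vertices get the label $o$. The labels on each face of the grid form a chain, and we assign the largest one to the face. This is an order-preserving map on the face poset $Z^{j+1}$ of the grid, where $Z$ is the zigzag $0<1>\dots>n$. It sends each point $x$ into the smallest simplex containing $\varphi(x)$, so it is homotopic to $\varphi$ relative to the boundary. Now read it as a map $Z^j\to\Omega_n(P,o)$.
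\end{proof}

\begin{lemma}\label{lem:looporient}
An orientation of a partial lattice $P$, applied coordinatewise, is an orientation of the partial lattice $\Omega_n(P,o)$. If the first is Helly, then so is the second.
\end{lemma}
\begin{proof}
View fences as order-preserving maps on the zigzag $Z$. Meets and joins of fences exist exactly if they exist in every coordinate, and they are computed there. This gives (O1), (O3) and (O4).

Let $a\leq u$ be fences, and suppose $a_k\up c_k\leq u_k$ for all $k\in Z$. Let $\hat c_k$ be the join of all $c_l$ with $l\leq k$ in $Z$. Then $\hat c$ is a fence with $c_k\leq\hat c_k\leq u_k$, and $a\up\hat c$ by the dual of (O1) and transitivity. This gives (O2). It also shows that a fence closed in $u$ is closed in every coordinate, so a bad triple of fences gives a bad triple in $P$. The duals are symmetric.
\end{proof}

The following Cartan--Hadamard type statement is close to Haettel's link condition~\cite{Haettel}. We give a direct proof of the form we need.

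\begin{lemma}\label{lem:flag}
If the trivial orientation of a partial lattice $P$ is Helly, then $P$ is aspherical.
\end{lemma}
\begin{proof}
Let $o$ be a minimal element. Let $F_n(y)$ be the poset of tuples $(x_0,\dots,x_{n-1})$ that extend to a fence $o=x_0\leq x_1\geq\cdots$ with last entry $x_n=y$. For odd $n$ and $y'\leq y$ we have $F_n(y')\subseteq F_n(y)$. We prove the following for odd $n$, and its dual for even $n$.
\begin{quote}
Every component $C$ of $F_n(y)$ is contractible. Moreover, there is an $m\leq y$ such that, for all $y'\leq y$, the set $C\cap F_n(y')$ is a single component of $F_n(y')$ if $y'$ meets $m$, and is empty otherwise.
\end{quote}
For $n=1$ take $m=o$. By duality it suffices to pass from odd $n$ to $n+1$.

The poset $F_{n+1}(x)$ consists of the pairs $(e,y)$ with $y\geq x$ and $e\in F_n(y)$. Let $G(x)$ consist of the pairs $(C,y)$ with $y\geq x$ and $C$ a component of $F_n(y)$, where $(C',y')\leq(C,y)$ if $C'\subseteq C$ and $y'\leq y$. Under the obvious map $F_{n+1}(x)\to G(x)$, the preimage of the down-set of $(C,y)$ retracts to $C$ by raising the last entry to $y$. By (P1) and (P2), this map is a homotopy equivalence.

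The down-set of $(C,y)$ is isomorphic to $\{y'\in[x,y]\mid y'\text{ meets }m\}$. This set is closed under $\wedge$, since otherwise two of its elements would form a bad triple in $y$ together with $m$. So it has a least element. Hence the components of $G(x)$ are the up-sets of its minimal elements $(C',m')$. Such an up-set is isomorphic to $P_{\geq m'}$ and thus contractible. For $x'\geq x$, its intersection with $G(x')$ corresponds to $P_{\geq m'}\cap P_{\geq x'}$. This is connected if $m'\vee x'$ exists, and empty otherwise. The induction is complete.

Since $\Omega_n(P,o)\cong F_n(o)$, the lemma follows from Lemma~\ref{lem:loops}.
\end{proof}

\subsection{Sinks and Asphericity}

Let $P$ be a partial lattice with an orientation, and let $\Sigma(P)$ be its poset of sinks. By (O1), (O3) and transitivity, each $x$ has a least element $f(x)$ with $x\dn f(x)$. Dually, it has a greatest element $g(x)$ with $x\up g(x)$. Put $r(x)=f(g(x))$.

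\begin{lemma}\label{lem:sinks}
Let $s$ be a sink and $x\leq x'\leq s$. Then $g(x)\leq g(x')\leq s$, we have $r(x)\leq r(x')$, and $r(x)$ is a sink.
\end{lemma}
\begin{proof}
As $s$ is a sink, $s\vee g(x)$ exists by the dual of (O2). By the dual of (O1), $s\up s\vee g(x)$, so $g(x)\leq s$. The same holds for every element below $s$. In particular $x'\vee g(x)$ exists and $x'\up x'\vee g(x)$, so $g(x)\leq g(x')$. By (O2), $g(x)$ meets $r(x')$. By (O1), $g(x)\dn g(x)\wedge r(x')$, so $r(x)\leq r(x')$.

The element $z=r(x)$ cannot move down. From $z\leq g(x)\leq s$ we get $g(z)\leq g(g(x))=g(x)$. So $g(z)\dn z$ by (O1), and $g(z)=z$ by (O4).
\end{proof}

\begin{lemma}\label{lem:onto}
For every sink $s$ and every $j\geq1$, the map $\pi_j(\Sigma(P),s)\to\pi_j(P,s)$ is surjective.
\end{lemma}
\begin{proof}
For $j=1$ we show by induction on $n$ that every fence $x_0,\dots,x_n$ between two sinks is homotopic, relative to its ends, to a path in $\Sigma(P)$. This is clear for $n\leq1$. Otherwise assume by duality that $x_0\geq x_1\leq x_2\geq\cdots$.

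Put $y_1=g(x_1)$. Using (O2) and its dual, choose successively $y_i$ between $x_{i-1}$ and $x_i$, for $i=2,\dots,n$, such that
\begin{align*}
x_i\dn y_i&\text{ and }z_i=y_{i-1}\vee y_i\text{ exists, for even }i,\\
x_i\up y_i&\text{ and }z_i=y_{i-1}\wedge y_i\text{ exists, for odd }i.
\end{align*}
Since $x_n$ is a sink, $y_n=x_n$, and $z_n=x_n$ by Lemma~\ref{lem:sinks} or its dual. The closed walk through $x_{i-1},y_{i-1},z_i,y_i,x_i$ is null-homotopic, since all its elements are comparable to $x_{i-1}$. So is the closed walk through $x_0,x_1,y_1,r(x_1)$, which lies below $x_0$. Moreover, $y_1$ lies between $r(x_1)$ and $z_2$, and $y_i$ lies between $z_i$ and $z_{i+1}$ for $2\leq i<n$. The given fence is therefore homotopic to
\[x_0\geq r(x_1)\leq z_2\geq z_3\leq\cdots,\]
which ends in $z_n=x_n$. Its first edge lies in $\Sigma(P)$, and the rest is a shorter fence between sinks.

Now assume the lemma for $j$ and all oriented partial lattices. By Lemma~\ref{lem:loops}, a class in $\pi_{j+1}(P,s)$ comes from $\pi_j(\Omega)$ for some $\Omega=\Omega_n(P,s)$. The constant fence is a sink of $\Omega$. By Lemma~\ref{lem:looporient} and induction, the class comes from its component in $\Sigma(\Omega)$. It suffices to show that this component lies in $\Omega_n(\Sigma(P),s)$.

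So let $h\in\Sigma(\Omega)$ be comparable to a fence $h'$ of sinks, say $h\leq h'$. By Lemma~\ref{lem:sinks}, applying $g$ or $r$ to every entry of $h$ gives elements $g\circ h$ and $r\circ h$ of $\Omega$. We have $h\up g\circ h\dn r\circ h$. Since $h$ is a sink, $h=r\circ h$, and all entries of $h$ are sinks of $P$.
\end{proof}

We need one classical consequence of the computation of the homology of Eilenberg--MacLane spaces~\cite{Cartan}.

\begin{fact}\label{fact:KA2}
For every abelian group $A\neq0$, the space $K(A,2)$ has non-zero homology in infinitely many dimensions.\footnote{If $A$ is not a torsion group, the rational homology is the symmetric algebra on $A\otimes\mathbb Q\neq0$. Otherwise $A$ has a direct summand $\mathbb Z/p^k$ or $\mathbb Z/p^\infty$. Then the mod $p$ homology contains that of $K(\mathbb Z/p^k,2)$ or of $K(\mathbb Z,3)$, and both are unbounded.}
\end{fact}

\begin{lemma}\label{lem:aspherical}
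A partial lattice $P$ with a Helly orientation is aspherical.
\end{lemma}
\begin{proof}
If $x$ is the greatest lower bound in $P$ of some sinks, then by Lemma~\ref{lem:sinks} $r(x)$ is their greatest lower bound in $\Sigma(P)$. The dual holds too. Also, a sink is closed in every element above it. So $\Sigma(P)$ is a partial lattice whose trivial orientation is Helly. By Lemmas~\ref{lem:flag} and~\ref{lem:onto}, every component of $P$ that contains a sink is aspherical.

Now let $a_0\in P$ be arbitrary. Put $a_i=g(a_{i-1})$ for odd $i$ and $a_i=f(a_{i-1})$ for even $i>0$. We claim that
\[h=(a_0,a_1,\dots,a_{n-1},a_n,a_{n-1},\dots,a_1,a_0)\]
is a sink of $\Omega_{2n}(P,a_0)$. A move down fixes the entries with even index. It thus takes an entry $a_i$ with odd index to some $v\geq a_{i-1}$. Then $v\up a_i$ by the dual of (O1), so $v=a_i$ by (O4). Moves up are treated dually.

Replace in $h$ every $a_i$ with $i>m$ by $a_m$. For $m=0,\dots,n$ this gives a path from the constant fence to $h$. By Lemma~\ref{lem:looporient} and the first paragraph, the component of the constant fence is aspherical. By Lemma~\ref{lem:loops}, $\pi_j(P,a_0)=0$ for all $j\geq3$. The universal cover of the component of $a_0$ is then a finite-dimensional $K(\pi_2(P,a_0),2)$. By Fact~\ref{fact:KA2}, $\pi_2(P,a_0)=0$ as well.
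\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sphere $S^2$ shows $1\Rightarrow2$. Lemmas~\ref{lem:instance} and~\ref{lem:aspherical} give $2\Rightarrow3$, and Lemma~\ref{lem:universal} gives $3\Rightarrow1$. Condition~3 can be checked by trying all pairs of relations on the finite set $L$.
\end{proof}

\subsection{Boolean CSPs and CSPs without Constants}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
We have seen $3\Rightarrow1$, and $1\Rightarrow2$ is trivial. Suppose that condition~3 fails. It still fails after adding the unary relations $\{0\}$ and $\{1\}$ to $S$. Then $L=\{0,1,*\}$, where $*$ is the whole domain, and $Q_R$ consists of the faces of the cube contained in $R$. By Theorem~\ref{thm:main} it suffices to find a Helly orientation. Pairwise intersecting faces of a cube have a common vertex, so only dual bad triples matter.

First suppose that $S^+$ contains no disjunction of three literals, and take the trivial orientation. If there is a dual bad triple, the dual of Lemma~\ref{lem:triple} gives a face $a\in Q_R$ and three coordinates such that any two of them can be changed to $*$ within $R$, but not all three. Take a vertex outside $R$ in the face obtained by changing all three, and fix the other coordinates as in this vertex. The resulting ternary relation has exactly seven tuples, a contradiction.

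Next suppose that $x\vee y$ is not in $S^+$. The case of $\neg x\vee\neg y$ is symmetric. If several entries $1$ of a tuple of $R$ can each be changed to $0$ within $R$, then so can every set of them, because a minimal counterexample would exhibit $x\vee y$. Consequently, any faces in $Q_R$ that arise from one face $a$ by changing entries $1$ to $*$ have a join.

Let the only non-trivial moves be $*\dn0$ and $1\up*$. The axioms (O1)--(O4) and the duals of (O1) and (O4) are immediate in each coordinate. The existence of the joins above gives the dual of (O3). Every face $u\geq a$ moves down to a face that arises from $a$ by changing entries $1$ to $*$: just restore the zeros of $a$. This gives the dual of (O2) and excludes dual bad triples.

It remains to treat $SAT(S)$, for which condition~3 is necessary by the above. If all relations are $0$-valid, or all are $1$-valid, then no solution space is empty. If all are closed under negation, then the reflection in the centre of the cube acts on $X(\Phi)$. It has no fixed point unless $X(\Phi)$ is the whole cube. So $X(\Phi)$ is contractible or has even Euler characteristic, and it is never homotopy equivalent to $S^1\vee S^1$.

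Conversely, suppose that each of the three properties fails for some relation. Choose a tuple in each of these relations, and put a variable $c_0$ at its zeros and a variable $c_1$ at its ones. All three constraints allow $(c_0,c_1)=(0,1)$. They exclude $(0,0)$, $(1,1)$ and $(1,0)$, respectively. So $c_0$ and $c_1$ can replace the constants, and every solution space of $SAT_C(S)$ is homeomorphic to one of $SAT(S)$.
\end{proof}

For the last proof we use the well-known technique of removing dominated elements, see for example~\cite{LLT}.

\begin{proof}[Proof of Corollary~\ref{cor:noconstants}]
Say that $b\neq a$ \emph{dominates} $a$ if every relation of $S$ is closed under replacing a single occurrence of $a$ by $b$. Deleting $a$ from the domain then preserves the homotopy type of every solution space of $SAT(S)$. To see this, treat one variable at a time and apply (P1) twice to the face poset: first add $b$ to every set containing $a$, then remove $a$. We may therefore assume that no element is dominated.

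If $S$ has a Helly orientation, all solution spaces are aspherical. Otherwise, take two variables $c_a,c'_a$ for each $a\in D$. For each tuple of each relation, impose all constraints obtained by writing $c_a$ or $c'_a$ for each entry $a$. The solution $c_a=c'_a=a$ is an isolated point, since if a single variable could change from $a$ to $b$, then $b$ would dominate $a$. Add these constraints to an instance $\Phi$ of $SAT_C(S)$, and replace each constant $a$ by $c_a$. Then $X(\Phi)$ is a union of components of the new solution space, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
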